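\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A Compactness Proof of the Eigenvalue and Landscape Asymptotics\\ of the Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S\'anchez-Mendoza's theorems on the principal eigenvalue and the landscape function of the discrete Anderson model on a large box. One compactness argument treats both objects, with no input from Lifshitz tails or enlargement of obstacles. It does not depend on the dimension, so it also proves his conjecture on the product of the eigenvalue and the maximum of the landscape function.
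\end{abstract}

\section{Introduction and Results}

The landscape function of Filoche and Mayboroda \cite{FM} is used to predict the low eigenvalues of a random Schr\"odinger operator. In simulations, these are close to a fixed multiple of the reciprocals of its highest local maxima \cite{ADFJM}. S\'anchez-Mendoza \cite{SM} conjectured the exact multiple for the lowest eigenvalue of the discrete Anderson model. He proved one inequality in every dimension and both in dimension one. Here we reprove his results by a shorter argument, which gives both inequalities in every dimension.

The setting is that of \cite{SM}. Let $V=\{V(x)\}_{x\in\Z^d}$ be i.i.d.\ with values in $[0,\infty)$, and suppose that $F(t)=\PP[V(0)\le t]$ satisfies one of the conditions
\begin{itemize}
\item[\textbf{(C1)}] $0<F(0)<1$,
\item[\textbf{(C2)}] $F(t)=c\,t^\eta(1+o(1))$ as $t\downarrow0$, with $c,\eta>0$.
\end{itemize}
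Write $\Delta u(x)=\sum_{|e|=1}[u(x+e)-u(x)]$ and $\Lambda_n=[-n,n]^d\cap\Z^d$. The principal eigenvalue $\lambda_{n,V}$ is the minimum of $\langle\phi,(-\Delta+V)\phi\rangle/\langle\phi,\phi\rangle$ over non-zero $\phi$ vanishing outside $\Lambda_n$. The landscape function $L_{n,V}$ is the solution of
\[
(-\Delta+V)L_{n,V}=1\ \text{ on }\Lambda_n,\qquad L_{n,V}=0\ \text{ outside }\Lambda_n.
\]
We write $\nabla^2$ for the Laplacian of $\R^d$ and $B(x,r)$ for an open Euclidean ball. The volume of $B(0,1)$ is $\omega_d$, and the lowest Dirichlet eigenvalue of $-\nabla^2$ on it is $\mu_d$. The length scale of the problem is
\[
y_n=\left(\frac{d\ln n}{\omega_d|\ln F(0)|}\right)^{1/d}\ \text{ for \textbf{(C1)}},\qquad
y_n=\left(\frac{d^2\ln n}{2\eta\,\omega_d\ln\ln n}\right)^{1/d}\ \text{ for \textbf{(C2)}}.
\]

The first result is Theorem 1 of \cite{SM}.

\begin{Theorem}\label{Th1}
$\displaystyle\lim_{n\to\infty}y_n^2\lambda_{n,V}=\mu_d$\quad$\PP$-a.s.
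\end{Theorem}

We prove it in Section 2. The upper bound is the usual one, from a ball of low potential. For the lower bound we center the ground state at its maximum, rescale by $y_n$, and pass to a limit. A binomial estimate shows that the limit vanishes outside a set of volume $\omega_d$, and the Faber--Krahn inequality finishes the proof. In \cite{SM} this bound is deduced from the Lifshitz tail theorem of Biskup and K\"onig \cite{BK}; see also \cite{Fu} for that route.

The second result contains Theorem 2 of \cite{SM}, which consists of i) and the case $d=1$ of ii). Statement ii) for all $d$ is Conjecture 1 of \cite{SM}.

\begin{Theorem}\label{Th2}
For every $d\ge1$:
\begin{itemize}
\item[i)] $\displaystyle\varliminf_{n\to\infty}\lambda_{n,V}\norm{L_{n,V}}_\infty\ge\frac{\mu_d}{2d}$\quad$\PP$-a.s.
\item[ii)] $\displaystyle\lim_{n\to\infty}\lambda_{n,V}\norm{L_{n,V}}_\infty=\frac{\mu_d}{2d}$\quad$\PP$-a.s.
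\end{itemize}
\end{Theorem}

Its proof, in Section 3, applies the same limiting procedure to $L_{n,V}$, with the isoperimetric inequality in place of Faber--Krahn. This replaces three further parts of \cite{SM}: the $\ell^\infty$ bound on the Schr\"odinger semigroup, the determinant estimate of the Green function, and the separate tail estimates for \textbf{(C1)} and \textbf{(C2)}. Apart from the two classical inequalities just named, we use only textbook analysis and probability.

\begin{Remark}
Chenn, Wang and Zhang \cite{CWZ} proved the continuum analogue of ii) for $d=1$ under \textbf{(C1)}, and the report \cite{Pi} explores extensions of that result. We know of no earlier proof of ii) for $d\ge2$.

Several ingredients below are borrowed. Subsections 2.1 and 3.1 and the use of an exponential subsequence follow \cite{SM}, with some shortcuts. Combining a volume bound for regions with few obstacles with Faber--Krahn is the principle behind enlargement of obstacles \cite{Sz,An}, and goes back to Donsker and Varadhan \cite{DV}. Ding and Xu \cite{DX} apply it to level sets of a ground state. Proposition \ref{PrComp} is a lattice version of the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}, and Proposition \ref{PrTal} is a case of Talenti's comparison theorem \cite{Ta}. We prove both by the classical arguments. Our contribution is to take the limit first and bound the volume afterwards (Propositions \ref{PrVol} and \ref{PrLim}).
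\end{Remark}

The proofs do not distinguish between \textbf{(C1)} and \textbf{(C2)}. For fixed $t>0$, the quantity $|\ln F(ty_n^{-2})|$ tends to $|\ln F(0)|$ in the first case and is asymptotic to $\frac{2\eta}{d}\ln\ln n$ in the second. In both cases, therefore, $F(0)<1$ and
\begin{equation}\label{EqScale}
F(ty_n^{-2})^{\omega_dy_n^d}=n^{-d+o(1)}\qquad\text{for each fixed }t>0.
\end{equation}

We use the maximum principle in this form: if $A\subseteq\Z^d$ is finite, $(-\Delta+V)w\ge0$ on $A$ and $w\ge0$ outside $A$, then $w\ge0$. It gives $0\le L_{n,V}\le L_{n+1,V}$. Also, $\lambda_{n,V}$ is non-increasing in $n$, and $y_{n'}/y_n\to1$ uniformly for $n\le n'\le2n$. Hence it suffices to prove asymptotic bounds on $y_n^2\lambda_{n,V}$ and $y_n^{-2}\norm{L_{n,V}}_\infty$ along powers of two. \emph{From now on $n\in\{4,8,16,\dots\}$}, so that $\sum_n n^{-\epsilon}<\infty$ for every $\epsilon>0$.

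\section{Principal Eigenvalue (Proof of Theorem \ref{Th1})}

\subsection{Upper Bound of $\lambda_{n,V}$}

\begin{Proposition}\label{PrBall}
Let $0<\rho<1$ and $t>0$. Almost surely, for all large $n$ there is $x_n\in\Z^d$ such that $B_n=B(x_n,\rho y_n)\cap\Z^d$ lies in $\Lambda_n$ and $V\le ty_n^{-2}$ on $B_n$.
\end{Proposition}

\begin{proof}
The box contains $n^{d+o(1)}$ disjoint lattice balls of this radius, each with $(1+o(1))\rho^d\omega_dy_n^d$ sites. By \eqref{EqScale}, each satisfies the bound on $V$ with probability $n^{-d\rho^d+o(1)}$. By independence, all of them fail with probability at most $\exp(-n^{d(1-\rho^d)+o(1)})$, and the Borel--Cantelli lemma applies.
\end{proof}

Take a non-zero $g\in C_c^\infty(B(0,1))$, and $\rho<1$ such that $g$ is supported in $B(0,\rho)$. Using $\phi(x)=g((x-x_n)/y_n)$ as a test function, we get from the convergence of Riemann sums that
\[
\varlimsup_{n\to\infty}y_n^2\lambda_{n,V}\le\frac{\norm{\nabla g}_2^2}{\norm{g}_2^2}+t\qquad\PP\text{-a.s.}
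\]
Along a suitable sequence of pairs $(g,t)$ the right side tends to $\mu_d$.

\subsection{Lower Bound of $\lambda_{n,V}$}

Seen from $x\in\Z^d$ on the scale $y_n$, the potential becomes
\[
V_{n,x}(\xi)=y_n^2\,V(x+\floor{y_n\xi}),\qquad\xi\in\R^d,
\]
where the integer part is taken in each coordinate. The next statement is the only other probabilistic step of the paper.

\begin{Proposition}\label{PrVol}
Almost surely, simultaneously for all measurable $E\subseteq\R^d$ with $\vol(E)>\omega_d$,
\[
\lim_{n\to\infty}\ \min_{x\in\Lambda_n}\int_EV_{n,x}=\infty.
\]
\end{Proposition}

\begin{proof}
Fix $p_0\in(F(0),1)$. For each rational $v>\omega_d$, choose $\delta>0$ with $(1-2\delta)v>\omega_d$, and then $\gamma=\gamma(v)\in(0,\delta)$ with $(e/\gamma)^\gamma\le p_0^{-\delta}$.

Let $t$ be a positive integer and let $D$ be a finite union of closed dyadic cubes with $\vol(D)>v$. For large $n$, the set $D$ contains $N=\lceil vy_n^d\rceil$ of the cells $y_n^{-1}(z+[0,1)^d)$, $z\in\Z^d$. The values of $V_{n,x}$ on these cells are independent, and each is at most $t$ with probability $p=F(ty_n^{-2})\le p_0$. If the inequality
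\begin{equation}\label{EqObs}
\vol\big(D\cap\{V_{n,x}>t\}\big)>\gamma v
\end{equation}
fails, then at most $k=\floor{\gamma N}$ of these values exceed $t$. By \eqref{EqScale}, this has probability at most
\[
\binom Nk p^{N-k}\le(e/\gamma)^{\gamma N}p^{(1-\gamma)N}\le p^{(1-2\delta)N}=n^{-d(1-2\delta)v/\omega_d+o(1)}.
\]
The sum of these bounds over $x\in\Lambda_n$ and over $n$ is finite. Hence almost surely, for each of the countably many triples $(v,t,D)$, inequality \eqref{EqObs} holds for all large $n$ and all $x\in\Lambda_n$.

Fix such a realization and let $E$ be given. Choose a compact $K\subseteq E$ and a rational $v$ with $\omega_d<v<\vol(K)$. Covering $K$ by small dyadic cubes, we find $D\supseteq K$ with $\vol(D\setminus K)\le\gamma v/2$. For every $t$, \eqref{EqObs} then gives $\min_{x\in\Lambda_n}\int_EV_{n,x}\ge t\gamma v/2$ for all large $n$. As $\gamma$ does not depend on $t$, the claim follows.
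\end{proof}

Next we show that subsolutions have non-trivial limits on the scale $y_n$. Let $h_s(\xi)=(4\pi s)^{-d/2}e^{-|\xi|^2/(4s)}$ be the heat kernel of $\R^d$. For functions on $\R^d$, $\norm{\cdot}_\infty$ is the essential supremum norm.

\begin{Proposition}\label{PrComp}
Let $\kappa\ge0$. For infinitely many $n$, let $u_n:\Z^d\to[0,1]$ satisfy $-\Delta u_n\le\kappa y_n^{-2}$ on $\Z^d$ and $u_n(x_n)=1$ at some site $x_n$. Then a subsequence of
\[
U_n(\xi)=u_n(x_n+\floor{y_n\xi})
\]
converges almost everywhere to a function $U:\R^d\to[0,1]$ with $\norm{U}_\infty=1$.
\end{Proposition}

\begin{proof}
Pass to a subsequence that converges weak-$*$ in $L^\infty(\R^d)$ to some $U$ with values in $[0,1]$. The operator $e^{\tau\Delta}$ is convolution with a probability distribution $P_\tau$ on $\Z^d$, the law of the continuous time random walk. Therefore, for $s>0$,
\begin{equation}\label{EqMean}
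u_n-P_{sy_n^2}*u_n=\int_0^{sy_n^2}P_\tau*(-\Delta u_n)\,d\tau\le\kappa s.
\end{equation}
If $z_n\in\Z^d$ and $z_n/y_n\to\xi$, Fourier inversion gives the local central limit theorem
\[
y_n^dP_{sy_n^2}(z_n)=\frac1{(2\pi)^d}\int_{[-\pi y_n,\pi y_n]^d}\exp\bigg(\frac{ik\cdot z_n}{y_n}-4sy_n^2\sum_{j=1}^d\sin^2\frac{k_j}{2y_n}\bigg)dk\longrightarrow h_s(\xi),
\]
since the integrand is dominated by $e^{-4s|k|^2/\pi^2}$. So for fixed $\xi$, the probability densities $\zeta\mapsto y_n^dP_{sy_n^2}(\floor{y_n\xi}-\floor{y_n\zeta})$ converge to $h_s(\xi-\zeta)$ pointwise, and in $L^1$ by Scheff\'e's lemma. Their integrals against $U_n$ equal $(P_{sy_n^2}*u_n)(x_n+\floor{y_n\xi})$ and tend to $(h_s*U)(\xi)$. Thus \eqref{EqMean} yields
\[
\varlimsup_{n\to\infty}U_n(\xi)\le(h_s*U)(\xi)+\kappa s\qquad\text{for all }\xi\in\R^d,\ s>0.
\]

Now let $s\downarrow0$. At $\xi=0$ we obtain $1\le\norm{U}_\infty$. At the Lebesgue points of $U$ we obtain $\varlimsup U_n\le U$. For any ball $B$, dominated convergence and weak-$*$ convergence then give
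\[
\int_B|U_n-U|=2\int_B(U_n-U)_+-\int_B(U_n-U)\longrightarrow0.
\]
So $U_n\to U$ in $L^1_{\mathrm{loc}}$, and almost everywhere along a further subsequence.
\end{proof}

For the rest of the paper we work on the event of Proposition \ref{PrVol}. The following statement will be applied to the ground state with $b=0$, and to the landscape function with $a=0$.

\begin{Proposition}\label{PrLim}
Let $a,b\ge0$. Suppose that for infinitely many $n$ there is $u_n:\Z^d\to[0,1]$, vanishing outside $\Lambda_n$, with $\max u_n=1$ and
\begin{equation}\label{EqSub}
y_n^2(-\Delta+V)u_n\le au_n+b\qquad\text{on }\Lambda_n.
\end{equation}
Then there is a measurable $U:\R^d\to[0,1]$ such that, with $g_s=h_s*U$,
\[
\norm{U}_\infty=1,\qquad\vol\{U>0\}\le\omega_d,\qquad-\nabla^2g_s\le ag_s+b\quad\text{for all }s>0.
\]
\end{Proposition}

\begin{proof}
Outside $\Lambda_n$ the left side of \eqref{EqSub} is non-positive, so \eqref{EqSub} holds on all of $\Z^d$. Choose $x_n\in\Lambda_n$ with $u_n(x_n)=1$. Proposition \ref{PrComp}, with $\kappa=a+b$, gives a subsequence along which $U_n\to U$ almost everywhere, with $\norm{U}_\infty=1$.

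Put $\Delta^{(n)}f(\xi)=y_n^2\sum_{e\in\Z^d,\,|e|=1}[f(\xi+e/y_n)-f(\xi)]$. Then \eqref{EqSub} reads $V_{n,x_n}U_n\le\Delta^{(n)}U_n+aU_n+b$ on $\R^d$. We convolve this with $h_s$. By Taylor's formula $\Delta^{(n)}h_s\to\nabla^2h_s$ in $L^1$, so at every point
\begin{equation}\label{EqTest}
0\le h_s*(V_{n,x_n}U_n)\le(\Delta^{(n)}h_s)*U_n+a\,h_s*U_n+b\longrightarrow\nabla^2g_s+ag_s+b.
\end{equation}
This proves the differential inequality.

Suppose that $\vol\{U>0\}>\omega_d$. By Egorov's theorem there are $\theta>0$ and a bounded measurable set $E$ with $\vol(E)>\omega_d$ such that $U_n\ge\theta$ on $E$ for all large $n$ in the subsequence. By Proposition \ref{PrVol},
\[
\big(h_1*(V_{n,x_n}U_n)\big)(0)\ge\theta\,\Big(\inf_Eh_1\Big)\int_EV_{n,x_n}\longrightarrow\infty.
\]
This contradicts \eqref{EqTest}, where the limit is finite.
\end{proof}

We need the Faber--Krahn inequality in the form
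\begin{equation}\label{EqFK}
\norm{\nabla f}_2^2\ge\mu_d\norm{f}_2^2\qquad\text{whenever }0\le f\in H^1(\R^d)\text{ and }\vol\{f>0\}\le\omega_d.
\end{equation}
It holds because the symmetric decreasing rearrangement of $f$ vanishes outside the unit ball, has the same $L^2$ norm, and has no larger Dirichlet integral \cite[Lemma 7.17]{LL}.

Let $a>\varliminf y_n^2\lambda_{n,V}$. Taking absolute values does not increase the Rayleigh quotient, so $\lambda_{n,V}$ has a non-negative eigenfunction $u_n$, which we normalize by $\max u_n=1$. For infinitely many $n$ it satisfies \eqref{EqSub} with $b=0$. The function $U$ of Proposition \ref{PrLim} is a non-zero element of $L^2$, and $0\le g_s\in H^2(\R^d)$. Hence
\[
\norm{\nabla g_s}_2^2=\int g_s\,(-\nabla^2g_s)\le a\norm{g_s}_2^2\le a\norm{U}_2^2.
\]
Since $g_s\to U$ in $L^2$ as $s\downarrow0$, it follows that $U\in H^1(\R^d)$ and $\norm{\nabla U}_2^2\le a\norm{U}_2^2$. Now \eqref{EqFK} gives $a\ge\mu_d$. Therefore $\varliminf y_n^2\lambda_{n,V}\ge\mu_d$, and Theorem \ref{Th1} is proved.\qed

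\section{Landscape Function}

In view of Theorem \ref{Th1}, it remains to show that $y_n^{-2}\norm{L_{n,V}}_\infty\to\frac1{2d}$ almost surely. The lower bound gives i), and the upper bound then gives ii).

\subsection{Proof of Theorem \ref{Th2} i)}

Take $\rho$, $t$, $x_n$ and $B_n$ as in Proposition \ref{PrBall}, and let
\[
q(x)=\frac{\rho^2y_n^2-|x-x_n|^2}{2d}.
\]
On $B_n$ we have $(-\Delta+V)q=1+Vq\le1+t$, and outside $B_n$ we have $q\le0\le L_{n,V}$. The maximum principle gives $(1+t)L_{n,V}\ge q$. Evaluating at $x_n$, we find
\[
\varliminf_{n\to\infty}y_n^{-2}\norm{L_{n,V}}_\infty\ge\frac{\rho^2}{2d(1+t)}\qquad\PP\text{-a.s.}
\]
Let $\rho\uparrow1$ and $t\downarrow0$ along sequences.\qed

\subsection{Proof of Theorem \ref{Th2} ii)}

The role of \eqref{EqFK} is now played by Talenti's bound \cite{Ta}. It follows from the isoperimetric inequality, which says that a smooth bounded open set of volume $\omega_dR^d$ has boundary area at least $d\omega_dR^{d-1}$. For $d=1$, area is counting measure, and the inequality only says that a non-empty set of this kind has at least two boundary points.

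\begin{Proposition}\label{PrTal}
Let $g\ge0$ be a smooth function on $\R^d$ that tends to $0$ at infinity and satisfies $-\nabla^2g\le b$, where $b>0$. Then for every $\theta>0$,
\[
\max g\le\theta+\frac b{2d}\left(\frac{\vol\{g>\theta\}}{\omega_d}\right)^{2/d}.
\]
\end{Proposition}

\begin{proof}
We may assume that $\theta<\max g$. For $\theta\le t<\max g$, define $R(t)>0$ by $\vol\{g>t\}=\omega_dR(t)^d$. By Sard's theorem, almost every such $t$ is a regular value. Then $S_t=\{g=t\}$ is the smooth compact boundary of $\{g>t\}$, and the divergence theorem and the coarea formula give
\[
\int_{S_t}|\nabla g|=\int_{\{g>t\}}(-\nabla^2g)\le b\,\omega_dR^d,\qquad\int_{S_t}\frac1{|\nabla g|}=-d\omega_dR^{d-1}R'.
\]
By the Cauchy--Schwarz and isoperimetric inequalities, the product of these two surface integrals is at least $(d\omega_dR^{d-1})^2$. Thus $-(R^2)'\ge2d/b$ almost everywhere. Since $R^2$ is non-increasing, integration gives $R(\theta)^2\ge\frac{2d}b(\max g-\theta)$.
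\end{proof}

Let $b>\varliminf y_n^2/\norm{L_{n,V}}_\infty$. For infinitely many $n$, the function $u_n=L_{n,V}/\norm{L_{n,V}}_\infty$ satisfies \eqref{EqSub} with $a=0$. Take $U$ and $g_s$ from Proposition \ref{PrLim}. Since $U\in L^1$, the function $g_s$ tends to $0$ at infinity. Markov's inequality on the set $\{U=0\}$ gives $\vol\{g_s>\theta\}\le\omega_d+\theta^{-1}\norm{g_s-U}_1$. Hence, by Proposition \ref{PrTal},
\[
\max g_s\le\theta+\frac b{2d}\left(1+\frac{\norm{g_s-U}_1}{\theta\,\omega_d}\right)^{2/d}.
\]
As $s\downarrow0$ we have $g_s\to U$ in $L^1$ and almost everywhere, so $1=\norm{U}_\infty\le\theta+\frac b{2d}$. Letting $\theta\downarrow0$ gives $b\ge2d$. Therefore $\varlimsup y_n^{-2}\norm{L_{n,V}}_\infty\le\frac1{2d}$ almost surely, and Theorem \ref{Th2} is proved.\qed

\begin{thebibliography}{99}

\bibitem{An} P. Antal, \emph{Enlargement of obstacles for the simple random walk}, Ann. Probab. 23 (1995), 1061--1101.

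\bibitem{ADFJM} D. N. Arnold, G. David, M. Filoche, D. Jerison and S. Mayboroda, \emph{Computing spectra without solving eigenvalue problems}, SIAM J. Sci. Comput. 41 (2019), B69--B92.

\bibitem{BK} M. Biskup and W. K\"onig, \emph{Long-time tails in the parabolic Anderson model with bounded potential}, Ann. Probab. 29 (2001), 636--682.

\bibitem{CWZ} I. Chenn, W. Wang and S. Zhang, \emph{Approximating the ground state eigenvalue via the effective potential}, arXiv:2107.04969.

\bibitem{DX} J. Ding and C. Xu, \emph{Localization for random walks among random obstacles in a single Euclidean ball}, arXiv:1807.08168.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, \emph{Asymptotics for the Wiener sausage}, Comm. Pure Appl. Math. 28 (1975), 525--565.

\bibitem{FM} M. Filoche and S. Mayboroda, \emph{Universal mechanism for Anderson and weak localization}, Proc. Natl. Acad. Sci. USA 109 (2012), 14761--14766.

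\bibitem{Fu} R. Fukushima, \emph{From the Lifshitz tail to the quenched survival asymptotics in the trapping problem}, arXiv:0905.4436.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Pi} C. Piernot, \emph{Around the landscape function of Schr\"odinger operators}, internship report, \'Ecole normale sup\'erieure, 2022.

\bibitem{SM} D. S\'anchez-Mendoza, \emph{Principal eigenvalue and landscape function of the Anderson model on a large box}, arXiv:2203.01059.

\bibitem{Sz} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, 1998.

\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\end{thebibliography}

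\end{document}
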